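\documentclass[11pt, a4paper, oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\jap}{\langle}{\rangle}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Classification of normalizing sequences]{Classification of normalizing
sequences in limit theorems for probability-preserving maps}
\author{Claude}
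\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the sequences $B_n$ that can normalize a nondegenerate limit
theorem for the Birkhoff sums of a probability-preserving map, that is, for
the partial sums of an arbitrary stationary process. Up to bounded factors,
they are exactly the powers of variances of sums of stationary Gaussian
processes. If the limit law has a finite moment of some positive order, this
description holds up to asymptotic equivalence, and an example shows that the
moment condition is needed for this. Moreover, $B_n$ normalizes a central
limit theorem if and only if $B_n^q$ is equivalent to such a variance for
every $q\in(0,2)$. No mixing or integrability is required of the process.
\end{abstract}

\maketitle

Let $T$ be a map preserving a probability measure on a space $X$, let
$f:X\to\R$ be measurable, and write $S_nf=f+\dotsb+f\circ T^{n-1}$. A positive
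sequence $B_n\to\infty$ will be called a \emph{normalizing sequence}, with
limit $Z$, if one can find such $T$ and $f$, and real numbers $A_n$, for which
$(S_nf-A_n)/B_n$ converges in distribution to a real random variable $Z$ that
is not almost surely constant. We want to know which sequences are
normalizing.

Here is what is known about this question.
\begin{enumerate}
\item If the variables $f\circ T^k$ are independent, or strongly mixing in the
  sense of Rosenblatt, then $Z$ is stable of some index $\alpha$ and
  $B_n=n^{1/\alpha}L(n)$ with $L$ slowly
  varying~\cite[Theorem~18.1.1]{IL}.
\item If the finite-dimensional distributions of $t\mapsto S_{\lfloor
  nt\rfloor}f/B_n$ converge to those of a nondegenerate process which is
  continuous in probability, then $B_n$ is regularly varying, by Lamperti's
  theorem~\cite{Lam}.
\item In general, $Z$ is arbitrary, already for $B_n=n$ (Thouvenot and
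  Weiss~\cite{TW}). Aaronson and Weiss~\cite{AW} prove an analogue for
  positive $f$. They also show that $B_n$ is regularly varying of index $1$
  when $f>0$, $A_n=0$ and $Z$ takes its values in a compact subset of
  $(0,\infty)$.
\item Gou\"ezel~\cite{Gou} asks to what extent the form $n^\alpha L(n)$ is
  forced when there is no additional assumption. He proves that
  $B_{n+1}/B_n\to1$ and $B_{2n}=O(B_n)$, so that the growth is at most
  polynomial. For maps that are only conservative, he shows that the growth
  is subexponential and can be much faster than polynomial.
\item If $(f\circ T^k)$ is a centered Gaussian process with spectral measure
  $\sigma$, then $S_nf$ is Gaussian, with variance
  \begin{equation}
  \label{eq:V}
    V_n=\int_{[-\pi,\pi]}\frac{1-\cos n\theta}{1-\cos\theta}\dd\sigma(\theta)
  \end{equation}
  (the integrand is $n^2$ at $\theta=0$). Hence $V_n^{1/2}$ is normalizing
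  as soon as it tends to infinity. It need not be regularly varying,
  see~\cite{DU} for a criterion.
\end{enumerate}

We show that the last example, which looks very special, is in fact universal.
Call \emph{variance sequence} any sequence of the form~\eqref{eq:V}, with
$\sigma$ a finite measure. We say that two sequences are comparable, written
$a_n\asymp b_n$, if their ratio is bounded away from $0$ and $\infty$, and
equivalent, written $a_n\sim b_n$, if it tends to $1$.

Our main result, Theorem~\ref{thm:main}, is that \emph{a sequence
$B_n\to\infty$ is comparable to a normalizing sequence if and only if
$B_n\asymp V_n^r$ for some variance sequence $V$ and some $r>0$, and that it is
a normalizing sequence for a limit with a finite moment of some positive order
if and only if $B_n\sim V_n^r$ for some such $V$ and $r$}. We then identify the
normalizing sequences of the central limit theorem: they are exactly those for
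which $B_n^q$ is equivalent to a variance sequence for every $q\in(0,2)$
(Theorem~\ref{thm:clt}). All these sequences are realized by mixing maps. For
limits with no finite moment, we only determine the normalizing sequences up
to bounded factors. Theorem~\ref{thm:example} shows that such limits do
produce sequences that are not equivalent to any $V_n^r$.

\section{Limit theorems normalized by powers of variances}

All sequences $B_n$ and $V_n$ are extended to $\Z$ as even functions vanishing
at $0$. By the theorems of Herglotz and Schoenberg~\cite{Sch}, the following
properties of such a function $V$ are equivalent:
\begin{itemize}
\item $V$ is a variance sequence;
\item there is a centered Gaussian process $(G_n)_{n\in\Z}$ with $G_0=0$ and
  $\E(G_n-G_k)^2=V_{n-k}$;
\item $V$ is conditionally negative definite, i.e., $\sum c_ic_jV_{n_i-n_j}\leq0$
  whenever $\sum c_i=0$;
\item $e^{-tV}$ is positive definite for all $t>0$.
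\end{itemize}
Thus, variance sequences form a convex cone which is closed under pointwise
limits. If $V$ is one of them, then so is $V^a$ for $0<a\leq1$, and $V^{1/2}$
is subadditive. In particular, if $V_n\to\infty$ then $V_n>0$ for all
$n\neq0$.

The next construction gives the easy half of the classification. It is a
variant of the indicator stable motions of Jung~\cite{Jung}, stated in the
generality needed in Section~\ref{sec:example}.

\begin{prop}
\label{prop:realize}
Let $\psi:[0,\infty)\to[0,\infty)$ be continuous, with $\psi(0)=0$,
$\psi(u)\to\infty$ as $u\to\infty$, and
\begin{equation}
\label{eq:levy}
  \int_0^\infty\min(1,s^2)\sqrt{\psi(1/s)}\,\frac{\dd s}{s}<\infty.
\end{equation}
Let $B_n\to\infty$ be a positive sequence such that $n\mapsto\psi(B_n/s)$ is a
variance sequence for each $s>0$. Then there exist a mixing map $T$ and a
function $f$ such that, for all $n\geq1$, the variable $S_nf/B_n$ has the
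characteristic function
\begin{equation}
\label{eq:charZ}
  t\mapsto\exp\Bigl(-\int_0^\infty(1-\cos ts)\sqrt{\psi(1/s)}\,\frac{\dd s}{s}\Bigr).
\end{equation}
\end{prop}
\begin{proof}
Let $\Pbb_s$ be the law of the Gaussian process $G$ associated to
$\psi(B_n/s)$. Let $\lambda$ be the measure on $(0,\infty)\times\R^\Z$ obtained
as the image of $\sqrt{\pi/2}\,s^{-1}\dd s\dd u\dd\Pbb_s(G)$, where $u\in\R$,
under the map $(s,u,G)\mapsto(s,(u+G_n)_{n\in\Z})$. Since $G$ has stationary
increments and $\dd u$ is translation invariant, $\lambda$ is invariant under
the shift $\tau$ of the second coordinate. Put
\[
  h_n(s,\omega)=s\cdot(1_{\omega_{n+1}>0}-1_{\omega_n>0}).
\]
For fixed $s$, the function $\abs{h_0+\dotsb+h_{n-1}}$ equals $s$ on a set of
$\dd u\dd\Pbb_s$-measure $\E_s\abs{G_n}=\sqrt{2/\pi}\sqrt{\psi(B_n/s)}$, and
vanishes elsewhere. In particular, $\int\min(1,h_0^2)\dd\lambda<\infty$
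by~\eqref{eq:levy}. Write $I(h)=\int(1-\cos h)\dd\lambda$. The
L\'evy--Khintchine formula and Kolmogorov's extension theorem give a stationary
process $(Y_k)_{k\in\Z}$ with
\[
  \E\exp\Bigl(i\sum c_kY_k\Bigr)=\exp\Bigl(-I\Bigl(\sum c_kh_k\Bigr)\Bigr)
\]
for all finitely supported $(c_k)$. Let $T$ be its shift and $f=Y_0$. Then
\[
  I\bigl(t(h_0+\dotsb+h_{n-1})/B_n\bigr)
  =\int_0^\infty(1-\cos(ts/B_n))\sqrt{\psi(B_n/s)}\,\frac{\dd s}{s},
\]
and~\eqref{eq:charZ} follows by rescaling $s$.

The functions $\exp(i\sum c_kY_k)$ span a dense subspace of $L^2$. Mixing will
therefore follow if $I(h+h'\circ\tau^n)\to I(h)+I(h')$ for all finite linear
combinations $h,h'$ of the $h_k$. Since
\[
  \abs{(1-\cos(a+b))-(1-\cos a)-(1-\cos b)}\leq5\min(1,\abs a)\min(1,\abs b),
\]
it is enough to check that
$\int\min(1,\abs{h_0})\min(1,\abs{h_n})\dd\lambda\to0$. For fixed $s$, the set
where $h_0h_n\neq0$ has measure at most
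$\E_s(\abs{G_1}1_{\abs{G_n}\leq\abs{G_1}+\abs{G_{n+1}-G_n}})$. This tends to
$0$ because the variance of $G_n$ tends to infinity. Dominated convergence in
$s$ finishes the proof.
\end{proof}

\begin{cor}
\label{cor:stable}
If $V_n\to\infty$ is a variance sequence and $r>0$, then $V_n^r$ is a
normalizing sequence, for a mixing map and with a symmetric stable limit.
\end{cor}
\begin{proof}
If $r<1/2$, replace $V$ by $V^{2r}$ and $r$ by $1/2$. For $r\geq1/2$, apply
Proposition~\ref{prop:realize} with $\psi(u)=u^{1/r}$. The limit is stable of
index $1/(2r)$.
\end{proof}

\section{Classification of normalizing sequences}

\begin{thm}
\label{thm:main}
Let $B_n\to\infty$ be a positive sequence.
\begin{enumerate}
\item It is comparable to a normalizing sequence if and only if $B_n^q$ is
  comparable to a variance sequence for some $q>0$.
\item It is a normalizing sequence, with a limit $Z$ such that
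  $\E\abs Z^p<\infty$ for some $p\in(0,2]$, if and only if $B_n^q$ is
  equivalent to a variance sequence for some $q>0$. Moreover, given such a
  limit $Z$, the latter property holds for every $q\in(0,p)$.
\end{enumerate}
\end{thm}

The ``if'' parts follow from Corollary~\ref{cor:stable}. Let us explain the
difficulty in the converse, say for $A_n=0$. If the variables
$\abs{S_nf/B_n}^q$ were uniformly integrable, we could take
$V_n=c\,\E\abs{S_nf}^q$, which is conditionally negative definite for
$q\leq2$. However, convergence in distribution says nothing about moments, and
$f$ may have none. What we do have is a bounded variance sequence for each
scale $s$,
\[
  \Psi_s(n)=\E\bigl(1-e^{-(S_nf)^2/s^2}\bigr),
\]
which is of order $1$ when $B_n\geq s$ and small when $B_n$ is much smaller
than $s$. We would like to form $\sum_s s^{q-1}\Psi_s(n)$, as in Assouad's
embedding theorem~\cite{Ass}, but $\Psi_s(n)$ can decay arbitrarily slowly in
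$s$. The heart of the proof is Lemma~\ref{lem:key}: after removing a small part
of the spectral measure of $\Psi_s$, the decay becomes polynomial in $B_n/s$,
simultaneously for all $n$.

This lemma is modelled on the factorization theorems of Nikishin~\cite{Nik} and
Maurey~\cite{Mau} for linear maps into $L^0$. For related uses of positive
definite functions on normed spaces, see~\cite{AMM}, and~\cite{Kol} for the
linear analogue of our question. Here there is no linear structure and no
homogeneity. Their role is played by random walks in the time variable $n$, in
the spirit of the use of Markov chains by Ball~\cite{Ball}.

\medskip

Assume from now on that $(S_nf-A_n)/B_n\to Z$. Replacing $T$ by $T\times T$ and
$f$ by $f(x)-f(y)$, we may assume that $A_n=0$ and that $S_nf$ is symmetric.
The new limit, still denoted by $Z$, is not almost surely $0$, and it has a
moment of order $p$ if the old one had. Extending the stationary process to
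negative times, we get variables $(S_n)_{n\in\Z}$ with $S_0=0$, such that
$S_n-S_k$ is distributed like $S_{\abs{n-k}}f$. Changing finitely many terms,
we may also assume that $B_n\geq1$ for $n\neq0$. We write $B(n)$ or $B_n$
indifferently. The family $(S_n/B_n)_{n\neq0}$ is tight, and
\begin{equation}
\label{eq:basic}
  \text{if $s_k\to\infty$ and $B(n_k)/s_k\to u\in[0,\infty)$, then
  $S_{n_k}/s_k\to uZ$ in distribution.}
\end{equation}
Indeed, $\abs{n_k}\to\infty$ if $u>0$, while the case $u=0$ follows from
tightness.

The first lemma combines the doubling argument of~\cite[Proposition~1.1]{Gou}
with the classical Aoki--Rolewicz argument for quasi-norms.

\begin{lem}
\label{lem:triangle}
For all small enough $\beta>0$ and all integers $n_1,\dotsc,n_k$,
\[
  B(n_1+\dotsb+n_k)^\beta\leq4\sum_{i=1}^k B(n_i)^\beta.
\]
\end{lem}
\begin{proof}
There is $K\geq 1$ with $B(n+n')\leq K\max(B(n),B(n'))$ for all $n,n'$.
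Otherwise, along some sequence of pairs, $s=B(n+n')$ tends to infinity while
$B(n)/s$ and $B(n')/s$ tend to $0$. By~\eqref{eq:basic}, both $S_n/s$ and
$(S_{n+n'}-S_n)/s$ tend to $0$ in probability, although their sum tends to $Z$.
This is impossible.

Take $\beta$ with $K^\beta\leq2$. Then $b=B^\beta$ satisfies
$b(n+n')\leq2\max(b(n),b(n'))$. Give each nonzero $n_i$ a weight in
$[b(n_i),2b(n_i))$ which is a power of $2$. As long as two terms have the same
weight, replace them by their sum, with twice this weight. The total weight is
unchanged, and each weight remains an upper bound for the value of $b$ at its
term. At the end, the weights $w_1<\dotsb<w_l$ are distinct powers of $2$. By
induction on $j$, the value of $b$ at the sum of the first $j$ terms is at most
$2w_j$. Finally, $2w_l\leq4\sum b(n_i)$.
\end{proof}

Fix such a $\beta\leq1$. If $Z$ has a moment of order $p$, we also require
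$\beta<p$. Given a finitely supported measure $\nu$ on the positive integers,
let $W_\nu=\sum_n n(N_n-N'_n)$, where the $N_n$ and $N'_n$ are independent
Poisson variables of mean $\nu(n)/2$. This is the position at time $1$ of a
symmetric random walk making jumps $\pm n$ at rate $\nu(n)$. It satisfies
\begin{equation}
\label{eq:walk}
  \E\cos(\theta W_\nu)=e^{-\Lambda_\nu(\theta)},\quad\text{where}\quad
  \Lambda_\nu(\theta)=\sum_n\nu(n)(1-\cos n\theta).
\end{equation}
We say that $\gamma>0$ is \emph{good} if there is a constant $C$ such that, for
all $s>0$ and all $\nu$,
\begin{equation}
\label{eq:good}
  \sum_n\nu(n)B_n^\gamma\leq s^\gamma\quad\Longrightarrow\quad
  \E B(W_\nu)^\beta\leq Cs^\beta.
\end{equation}

\begin{lem}
\label{lem:good}
The exponent $\beta$ is good. If $\E\abs Z^p<\infty$ with $p\leq2$, then every
$\gamma\in(\beta,p)$ is good.
\end{lem}
\begin{proof}
Lemma~\ref{lem:triangle} gives
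\begin{equation}
\label{eq:trivial}
  \E B(W_\nu)^\beta\leq4\sum_n\nu(n)B_n^\beta,
\end{equation}
which is the first assertion. For the second one, fix $a>1$ with $a\gamma<p$.
We claim that there is $D$ such that, for all $n,n'$,
\begin{equation}
\label{eq:parallelogram}
  B(n+n')^p+B(n-n')^p\leq2^a\bigl(B(n)^p+B(n')^p\bigr)+D.
\end{equation}
If not, take a sequence of pairs violating this inequality with $D\to\infty$.
By Lemma~\ref{lem:triangle}, $s=\max(B(n),B(n'))$ tends to infinity, and along
a subsequence the quotients by $s$ of $B(n)$, $B(n')$ and $B(n\pm n')$ have
finite limits $u$, $u'$ and $v_\pm$. They satisfy $\max(u,u')=1$ and
$v_+^p+v_-^p\geq2^a(u^p+u'^p)$. Along a further subsequence,
$(S_0,S_n,S_{n+n'},S_{n'})/s$ converges in distribution to a random vector
$(x_1,x_2,x_3,x_4)$. As $\abs x^p$ is conditionally negative definite on $\R$,
\[
  \abs{x_1-x_3}^p+\abs{x_2-x_4}^p\leq
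  \abs{x_1-x_2}^p+\abs{x_2-x_3}^p+\abs{x_3-x_4}^p+\abs{x_4-x_1}^p.
\]
The laws of these six differences are given by~\eqref{eq:basic}. Taking
expectations and dividing by $\E\abs Z^p$, we get
$v_+^p+v_-^p\leq2(u^p+u'^p)$. This contradiction proves the claim.

Next, we show that for $t\geq1$,
\begin{equation}
\label{eq:onescale}
  \text{if $\nu$ has mass at most $t$ and is supported in $\{B\leq u\}$, then }
  \E B(W_\nu)^p\leq Ct^au^p.
\end{equation}
We may assume $u\geq1$, as $\nu=0$ otherwise. Put $F(\nu)=\E B(W_\nu)^p$. By
Lemma~\ref{lem:triangle}, $B(W_\nu)\leq(4N)^{1/\beta}u$, where $N$ is the
number of jumps, a Poisson variable. This settles the case $t=1$. If $W,W'$ are
independent copies of $W_{\nu/2}$, then $W+W'$ and $W-W'$ are both distributed
like $W_\nu$. Hence~\eqref{eq:parallelogram} gives
$F(\nu)\leq2^aF(\nu/2)+D/2$, and so $F(\nu)+D\leq2^a(F(\nu/2)+D)$. Iterating
this $\lceil\log_2t\rceil$ times proves~\eqref{eq:onescale}.

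Finally, assume that $\sum\nu(n)B_n^\gamma\leq s^\gamma$. Let $\nu_*$ be the
restriction of $\nu$ to $\{B>s\}$, and for $j\geq0$ let $\nu_j$ be its
restriction to $\{2^{-j-1}s<B\leq2^{-j}s\}$. Since $\beta<\gamma$,
\eqref{eq:trivial} gives $\E B(W_{\nu_*})^\beta\leq4s^\beta$. The mass of
$\nu_j$ is at most $2^{(j+1)\gamma}$, so~\eqref{eq:onescale} and Jensen's
inequality give
\[
  \E B(W_{\nu_j})^\beta\leq C2^{-j(p-a\gamma)\beta/p}s^\beta.
\]
These bounds are summable. As $W_\nu$ is distributed like the independent sum
$W_{\nu_*}+\sum_jW_{\nu_j}$, Lemma~\ref{lem:triangle} yields~\eqref{eq:good}.
\end{proof}

We come to the key lemma. Recall that $\Psi_s(n)=\E(1-e^{-S_n^2/s^2})$. It is
essential that the constant below does not depend on $s$.

\begin{lem}
\label{lem:key}
Let $\gamma$ be good and let $\epsilon>0$. There exists $C(\epsilon)$ such
that, for each $s>0$, there is a variance sequence $v$ satisfying for all $n$
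\[
  \Psi_s(n)-\epsilon\leq v(n)\leq\Psi_s(n)\qquad\text{and}\qquad
  v(n)\leq C(\epsilon)(B_n/s)^\gamma.
\]
\end{lem}
\begin{proof}
The kernel $e^{-(x-y)^2/s^2}$ is positive definite on $\R$, and $S$ has
stationary increments. Therefore $1-\Psi_s$ is positive definite on $\Z$, and
there is a probability measure $\sigma$ on $[-\pi,\pi]$ with
$\Psi_s(n)=\int(1-\cos n\theta)\dd\sigma(\theta)$.

By tightness, there is $R$ with $\Pbb(\abs{S_n}>RB_n)\leq\epsilon/4$ for all
$n$. As $1-e^{-x^2}\leq\abs x^\beta$, we have
$\Psi_s(n)\leq\epsilon/4+(RB_n/s)^\beta$. Choose $\delta>0$ with
$C(R\delta)^\beta\leq\epsilon/4$, where $C$ is the constant
in~\eqref{eq:good}. It is independent of $s$. By~\eqref{eq:walk}
and~\eqref{eq:good},
\begin{equation}
\label{eq:small}
  \sum_n\nu(n)(B_n/s)^\gamma\leq\delta^\gamma\quad\Longrightarrow\quad
  \int(1-e^{-\Lambda_\nu})\dd\sigma=\E\Psi_s(W_\nu)\leq\epsilon/2.
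\end{equation}

Fix $N$. On the cone of nonnegative measures $\nu$ on $\{1,\dotsc,N\}$,
consider
\[
  J(\nu)=\int(1-e^{-\Lambda_\nu})\dd\sigma
  -\delta^{-\gamma}\sum_n\nu(n)(B_n/s)^\gamma.
\]
This function is continuous and tends to $-\infty$ at infinity, so it has a
maximum at some $\nu$. Put $w_N=e^{-\Lambda_\nu}\in[0,1]$. Since
$J(\nu)\geq J(0)=0$ and the integral is at most $1$, the assumption
of~\eqref{eq:small} holds. Thus $\int(1-w_N)\dd\sigma\leq\epsilon/2$. Moreover,
the right derivative of $J$ with respect to $\nu(n)$ is nonpositive at the
maximum, which means that
\[
  \int(1-\cos n\theta)\,w_N(\theta)\dd\sigma(\theta)
  \leq\delta^{-\gamma}(B_n/s)^\gamma\quad\text{for }1\leq n\leq N.
\]
Let $w$ be a weak limit point of $w_N$ in $L^2(\sigma)$. It takes values in
$[0,1]$ and satisfies the same two inequalities, the second one for all $n$.
The sequence $v(n)=\int(1-\cos n\theta)w\dd\sigma$ has the required
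properties, with $C(\epsilon)=\delta^{-\gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Psi(u)=\E(1-e^{-u^2Z^2})$ for $u\geq 0$. This function is continuous,
nondecreasing, and positive for $u>0$. In both parts, we choose a good
$\gamma>q$ and numbers $\epsilon_s>0$. We let $v_s$ be the sequence given by
Lemma~\ref{lem:key} at scale $s$ with error $\epsilon_s$, and we set
\[
  V_n=\sum_{s=1}^\infty s^{q-1}v_s(n).
\]
This is a variance sequence provided the series converges for all $n$.

For (1), take $\gamma=\beta$, any $q\in(0,\beta)$, and
$\epsilon_s=\epsilon=\Psi(1)/4$. Then, for all $n\geq1$,
\[
  V_n\leq\sum_{s=1}^\infty s^{q-1}\min\bigl(1,C(\epsilon)(B_n/s)^\beta\bigr)\leq CB_n^q.
\]
If $n$ is large and $s\leq B_n$, then
$\Psi_s(n)\geq\E(1-e^{-S_n^2/B_n^2})\geq2\epsilon$, so $v_s(n)\geq\epsilon$.
Hence $V_n\geq\epsilon\sum_{s\leq B_n}s^{q-1}\geq cB_n^q$. This proves (1).

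For (2), let $q\in(0,p)$. Choose $\gamma$ with $\max(q,\beta)<\gamma<p$, and
$\tau\in(0,1)$ with $\tau\gamma>q$. By~\eqref{eq:basic},
\[
  \eta_s=\sup\bigl\{\abs{\Psi_s(n)-\Psi(B_n/s)}:B_n\leq s\bigr\}
\]
tends to $0$ as $s\to\infty$. Let $\epsilon_s$ tend to $0$ so slowly that
$\eta_s^{1-\tau}C(\epsilon_s)^\tau$ remains bounded, say by $M$. If
$u=B_n/s\leq1$, then
\begin{equation}
\label{eq:domination}
  v_s(n)\leq\Psi(u)+\min\bigl(\eta_s,C(\epsilon_s)u^\gamma\bigr)
  \leq\Psi(u)+Mu^{\tau\gamma}.
\end{equation}
Writing $s(t)=\lceil tB_n\rceil$, we have
\[
  \frac{V_n}{B_n^q}=\int_0^\infty\Bigl(\frac{s(t)}{B_n}\Bigr)^{q-1}v_{s(t)}(n)\dd t.
\]
When $n\to\infty$, the integrand converges to $t^{q-1}\Psi(1/t)$,
by~\eqref{eq:basic} and since $\epsilon_s\to0$. As $t\leq s(t)/B_n\leq t+1$,
it is bounded by $t^{q-1}+2$ for $t\leq1$. For $t\geq1$,
\eqref{eq:domination} bounds it by $2t^{q-1}(\Psi(1/t)+Mt^{-\tau\gamma})$.
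These bounds are integrable, because $\tau\gamma>q$ and
\[
  c\coloneqq\int_0^\infty t^{q-1}\Psi(1/t)\dd t
  =\E\abs Z^q\cdot\int_0^\infty t^{q-1}(1-e^{-1/t^2})\dd t\in(0,\infty).
\]
Thus $V_n$ is finite, and $V_n/c\sim B_n^q$ by dominated convergence.
\end{proof}

\begin{rmk}
The proof of (1) only uses that $(S_nf-A_n)/B_n$ is tight and has no constant
limit point. Up to bounded factors, this weaker requirement therefore leads to
the same sequences as convergence to a stable law.
\end{rmk}

For monotone sequences, the criterion reduces to the doubling condition found
in~\cite{Gou}.

\begin{cor}
\label{cor:monotone}
A nondecreasing positive sequence $B_n\to\infty$ is comparable to a
normalizing sequence if and only if $B_{2n}=O(B_n)$.
\end{cor}
\begin{proof}
Necessity follows from $V_{2n}\leq4V_n$. Conversely, assume $B_{2n}\leq KB_n$
and take $q>0$ with $K^q<2$. Let $b_j=B(2^j)^q$ for $j\geq0$ and $b_{-1}=0$.
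Since the Fej\'er kernel is nonnegative, $\min(1,\abs n/2^j)$ is a variance
sequence. Put $V_n=\sum_{j\geq0}(b_j-b_{j-1})\min(1,\abs n/2^j)$. For
$2^k\leq n<2^{k+1}$, we get
\[
  b_k\leq V_n\leq b_k+\sum_{j>k}K^{q(j-k)}b_k2^{k+1-j}\leq Cb_k.
\]
Hence $V_n\asymp B_n^q$.
\end{proof}

\begin{rmk}
Without monotonicity, even subadditivity on $\Z$ is not sufficient. Let
$\Gamma_d$ be a sequence of $3$-regular expander graphs, with vertex sets
$\{1,\dotsc,N_d\}$. Put $s_1=1$ and $s_{d+1}=N_ds_d$. Allow the steps $\pm1$ on
$\Z$ at cost $1$, and the steps $\pm(Q_d^v-Q_d^w)$ at cost $s_d$ for each edge
$vw$ of $\Gamma_d$. Here the integer $Q_d$ is chosen much larger than $s_{d+1}$
times the length of any previous step. Let $B_n$ be the minimal cost of a path
from $0$ to $n$. Then $B$ is subadditive, $B_n\to\infty$ and
$\abs{B_{n+1}-B_n}\leq1$. A path of cost less than $s_{d+1}$ uses no step of a
generation after $d$. By uniqueness of expansions in base $Q_d$ with small
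digits, it can only end at $Q_d^v-Q_d^w$ if the edges of $\Gamma_d$ that it
uses connect $v$ to $w$. Hence
$B(Q_d^v-Q_d^w)=s_d\operatorname{dist}(v,w)$. If $B_n^q$ were comparable to a
variance sequence, with Gaussian process $G$, the maps
$v\mapsto s_d^{-q/2}G_{Q_d^v}$ would send $\Gamma_d$ to a Hilbert space with
squared distances uniformly comparable to $\operatorname{dist}^q$. This
contradicts the Poincar\'e inequality for expanders, see~\cite{HLW}.
\end{rmk}

\section{The case of the central limit theorem}

For a Gaussian limit, the range of exponents given by Theorem~\ref{thm:main} is
also sufficient.

\begin{thm}
\label{thm:clt}
For a positive sequence $B_n\to\infty$, the following are equivalent:
\begin{enumerate}
\item there exist a mixing map $T$ and a function $f$ such that $S_nf/B_n$
  converges in distribution to $\mathcal N(0,1)$;
\item $B_n$ is a normalizing sequence, with a limit that has finite moments of
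  all orders $p<2$;
\item for every $q\in(0,2)$, the sequence $B_n^q$ is equivalent to a variance
  sequence.
\end{enumerate}
\end{thm}

Clearly (1) implies (2), which implies (3) by Theorem~\ref{thm:main}. For the
remaining implication, we build $f$ as a series of coboundaries living at
different scales, as is usual since Burton and Denker~\cite{BD}. The $j$-th
term comes from a Gaussian process whose increments have variance close to
$B_n^2$ while $B_n$ is between $2^j$ and $2^{j+N_j}$, where $N_j$ tends slowly
to infinity. Rounding this process to multiples of $2^j$ switches it off at
smaller scales. For each $n$, many terms are active, while those that are
being switched on or off make a negligible contribution.

\begin{proof}[Proof that (3) implies (1)]
We may assume $B_n\geq1$ for $n\geq1$. For $N\geq1$, let $q_N=2-N^{-2}$. By
assumption, there are a variance sequence $V^N$ and a constant $K_N$ with
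\begin{equation}
\label{eq:VN}
  \abs{V^N_n-B_n^{q_N}}\leq B_n^{q_N}/(2N)+K_N\quad\text{for all }n.
\end{equation}
Choose integers $J_1=1$ and $J_{N+1}\geq\max(2J_N,K_{N+1})$, and set $N_j=N$
for $J_N\leq j<J_{N+1}$. Then $N_j$ increases to infinity, and
\[
  N_j\leq1+\log_2j,\qquad N_{2j}\leq N_j+1,\qquad K_{N_j}=O(j).
\]
Write $q(j)=q_{N_j}$ and $\lambda_j=2^{j+N_j}$. For $j\geq1$, let
$(Y^j_n)_{n\in\Z}$ be independent centered stationary Gaussian processes, with
covariances
\[
  \E(Y^j_0Y^j_n)=\tfrac12\lambda_j^2\exp\bigl(-V_n^{N_j}/\lambda_j^{q(j)}\bigr).
\]
These covariances tend to $0$ as $n\to\infty$. Hence each process is mixing,
and so is the product $T$ of their shifts. The variance of $Y^j_n-Y^j_0$ is
\begin{equation}
\label{eq:sigma}
  \sigma_j(n)^2=\lambda_j^2\Bigl(1-\exp\bigl(-V_n^{N_j}/\lambda_j^{q(j)}\bigr)\Bigr).
\end{equation}

Let $g^j_n=2^j\lfloor Y^j_n/2^j\rfloor$. The variable $(Y^j_n+Y^j_0)/2$ is
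independent of $Y^j_n-Y^j_0$, and its variance is at least
$\lambda_j^2/4\geq4^j$. Its reduction modulo $2^j$ therefore has a density
bounded by $2\cdot2^{-j}$. If $g^j_n\neq g^j_0$, then this variable is within
distance $\abs{Y^j_n-Y^j_0}/2$ of $2^j\Z$. It follows that
$\Pbb(g^j_n\neq g^j_0)\leq2\sigma_j(n)/2^j$.

Given $n\geq1$, define $k$ by $2^k\leq B_n<2^{k+1}$. For $j>k$, we deduce
from~\eqref{eq:sigma}, \eqref{eq:VN} and $q(j)\geq1$ that
\[
  \sigma_j(n)^2/4^j\leq2^{N_j(2-q(j))}\,2^{-jq(j)}V_n^{N_j}\leq C(2^{k-j}+j2^{-j}).
\]
Therefore,
\begin{equation}
\label{eq:off}
  \Pbb(g^j_n\neq g^j_0)\leq C\bigl(2^{(k-j)/2}+j^{1/2}2^{-j/2}\bigr)\quad\text{for }j>k.
\end{equation}
By the Borel--Cantelli lemma, the series $f=\sum_jN_j^{-1/2}(g^j_1-g^j_0)$ has
almost surely finitely many nonzero terms. Its Birkhoff sums are
$S_nf=\sum_jN_j^{-1/2}(g^j_n-g^j_0)$.

Fix an integer $R\geq1$ and let $n\to\infty$. By~\eqref{eq:off}, all the terms
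with $j>k+R$ vanish, except on a set of probability at most $C2^{-R/2}+o(1)$.
In the other terms, replacing $g^j$ by $Y^j$ creates a total error of at most
$\sum_{j\leq k+R}N_j^{-1/2}2^j=o(B_n)$. The resulting sum is a centered
Gaussian variable. Since $R$ is arbitrary, it remains to prove that its
variance satisfies
\begin{equation}
\label{eq:variance}
  \sum_{j\leq k+R}\sigma_j(n)^2/N_j\sim B_n^2.
\end{equation}

Let $N=N_k$. For $k/2<j\leq k+R$ and $k$ large, we have $\abs{N_j-N}\leq1$.
Using $\sigma_j(n)\leq\lambda_j$, we see that the indices $j\leq k/2$
contribute $O(2^{k+2N})$ to~\eqref{eq:variance}, and that the indices
$k/2<j\leq k-N$ contribute $O(4^k/N)$. Both quantities are $o(B_n^2)$.

There remain the $N+R$ indices $j\in(k-N,k+R]$. For these, put
$x_j=B_n/\lambda_j$. This number is comparable to $2^{k-N-j}$, so that
$\sum x_j^2=O(1)$ and $\abs{\log x_j}=O(N)$. Since $2-q(j)=O(N^{-2})$, we get
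$x_j^{q(j)}\sim x_j^2$. Moreover, $V_n^{N_j}\sim B_n^{q(j)}$
by~\eqref{eq:VN}. Both equivalences are uniform in $j$.
Hence~\eqref{eq:sigma} gives, uniformly in $j$,
\[
  \frac{\sigma_j(n)^2}{B_n^2}\sim\frac{1-e^{-x_j^2}}{x_j^2}\in[1-x_j^2,1].
\]
These $N+R$ quantities add up to $N(1+o(1))$. As $N_j\sim N$, this
proves~\eqref{eq:variance}.
\end{proof}

\begin{rmk}
One can not take $q=2$ in Theorem~\ref{thm:clt}, nor therefore $q=p$ in general
in Theorem~\ref{thm:main}. Indeed, every regularly varying sequence with index
in $(0,2)$ is equivalent to a variance sequence, see~\cite{DU}. Thus
$B_n=n\log(n+1)$ normalizes a central limit theorem, whereas variance sequences
are $O(n^2)$.
\end{rmk}

\section{An example which is not equivalent to a power of a variance}
\label{sec:example}

We finish by showing that the moment condition in the second part of
Theorem~\ref{thm:main} can not be removed, even for increasing sequences of
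linear growth.

\begin{thm}
\label{thm:example}
There is an increasing sequence $B_n\asymp n$ which is normalizing for a mixing
map, and such that no power $B_n^q$ with $q>0$ is equivalent to a variance
sequence. Consequently, every nondegenerate limit $Z$ obtained with this
normalization has $\E\abs Z^p=\infty$ for all $p>0$.
\end{thm}

Powers of variances are H\"older continuous at large scales, because $V^{1/2}$
is subadditive. We will construct a sequence with only a logarithmic modulus of
continuity. Let $\chi:\R\to[0,1]$ be continuous, supported in $[0,1/2]$, smooth
on $(0,\infty)$, and equal to $\abs{\log h}^{-6}$ for small $h>0$. For a small
$\epsilon\in(0,1)$, let
\[
  B(t)=\abs t\exp\Bigl(\epsilon\sum_{j\in\Z}\chi(2^{-j}\abs t-1)\Bigr).
\]
At most one term of the sum is nonzero, so that $B(t)\asymp\abs t$, and
$B(2t)=2B(t)$. Since $\chi'$ is bounded below, $B$ is increasing on
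$[0,\infty)$ if $\epsilon$ is small. We take $B_n=B(n)$.

To apply Proposition~\ref{prop:realize}, we need a function $\psi$ whose
singularity at $0$ is worse than that of $\chi$. Write $\jap x=1+\abs x$. Let
$\kappa(x)=\jap x^{-4}$ for $x\leq0$ and $\kappa(x)=1$ for $x\geq0$, so that
\begin{equation}
\label{eq:peetre}
  \kappa(x+y)\leq\jap y^4\kappa(x)\quad\text{for all }x,y\in\R.
\end{equation}
Define
\[
  \psi(u)=\int_\R\bigl(1-\exp(-ue^{-x})\bigr)\kappa(x)\dd x.
\]
Splitting the integral at $x=\log u$, one finds that
$\psi(u)=O(\abs{\log u}^{-3})$ at $0$ and $\psi(u)\asymp\log u$ at infinity. In
particular, \eqref{eq:levy} holds.

\begin{lem}
\label{lem:fourier}
If $\epsilon$ is small enough, then $n\mapsto\psi(B_n/s)$ is a variance
sequence for every $s>0$.
\end{lem}
\begin{proof}
The constants in this proof do not depend on $s$, $j$ or $\epsilon$. We use the
identity
\[
  1-e^{-a\abs t}=\int_0^\infty(1-\cos t\theta)\frac{2a}{\pi(a^2+\theta^2)}\dd\theta
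\]
with $a=e^{-x}/s$, and integrate it against $\kappa(x)\dd x$. This gives
\begin{equation}
\label{eq:rho}
  \psi(\abs t/s)=\int_0^\infty(1-\cos t\theta)\rho(\theta)\dd\theta,
  \quad\text{with}\quad\rho(\theta)\geq c\,\kappa(-\log(s\theta))/\theta.
\end{equation}
The lower bound comes from the range $\abs{x+\log(s\theta)}\leq1$. We will see
that replacing $\abs t$ by $B(t)$ changes $\rho$ by less than this lower bound.

The function $\Phi(y)=\psi(e^y)$ is the convolution of $\kappa$ with
$1-\exp(-e^y)$, whose derivatives decay exponentially. By~\eqref{eq:peetre},
$\abs{\Phi^{(i)}}\leq C\kappa$ for $i=1,2,3$. With $y_j=\log(2^j/s)$, we have
\[
  \psi(B(t)/s)-\psi(\abs t/s)=\sum_{j\in\Z}D_j(2^{-j}\abs t-1),
\]
where $D_j$ vanishes outside of $[0,1/2]$ and is given for $h\geq0$ by
\[
  D_j(h)=\epsilon\chi(h)\int_0^1\Phi'\bigl(y_j+\log(1+h)+r\epsilon\chi(h)\bigr)\dd r.
\]
For $h\in(0,1]$ and $i=0,1,2$, one has $\abs{\chi^{(i)}(h)}\leq
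Ch^{-i}\jap{\log h}^{-6}$, and therefore
\[
  \abs{D_j^{(i)}(h)}\leq C\epsilon\kappa(y_j)h^{-i}\jap{\log h}^{-6}.
\]
It follows that, for all $\xi>0$,
\begin{equation}
\label{eq:Dhat}
  \abs*{\int_0^1D_j(h)e^{i\xi h}\dd h}\leq C\epsilon\kappa(y_j)\,\xi^{-1}\jap{\log\xi}^{-6}.
\end{equation}
Indeed, this is immediate for $\xi\leq1$. For $\xi>1$, bound the integral over
$[0,1/\xi]$ directly, and integrate by parts twice over $[1/\xi,1]$.

Let $\mu_j(\theta)=\frac2\pi\int_0^\infty D_j(2^{-j}t-1)\cos(t\theta)\dd t$.
Apply~\eqref{eq:Dhat} with $\xi=2^j\theta$, and then~\eqref{eq:peetre} to
$y_j=-\log(s\theta)+\log(2^j\theta)$. We obtain
\[
  \abs{\mu_j(\theta)}\leq\frac{C\epsilon\kappa(y_j)}{\theta\jap{\log(2^j\theta)}^6}
  \leq\frac{C\epsilon\kappa(-\log(s\theta))}{\theta\jap{\log(2^j\theta)}^2}.
\]
The first bound shows that $\mu_j$ is integrable. As $D_j(2^{-j}\abs t-1)$ is
continuous and vanishes at $t=0$, Fourier inversion shows that it is equal to
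$-\int_0^\infty(1-\cos t\theta)\mu_j(\theta)\dd\theta$. The second bound
and~\eqref{eq:rho} show that $\sum_j\abs{\mu_j}\leq\rho$ if $\epsilon$ is small
enough. Hence
\[
  \psi(B(t)/s)=\int_0^\infty(1-\cos t\theta)\Bigl(\rho(\theta)-\sum_j\mu_j(\theta)\Bigr)\dd\theta
\]
with a nonnegative density. This function is conditionally negative definite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
By Lemma~\ref{lem:fourier} and Proposition~\ref{prop:realize}, $B_n$ is a
normalizing sequence for a mixing map. Suppose that $B_n^q\sim V_n$ for a
variance sequence $V$. Let $h=2^{-i}$ with $i$ large. Apply the subadditivity
of $V^{1/2}$ to the integers $2^j$ and $2^jh$, and let $j\to\infty$. Since
$B(2t)=2B(t)$ and $B(1)=1$, we get
\[
  B(1+h)^{q/2}\leq1+h^{q/2}.
\]
On the other hand, $B(1+h)^{q/2}\geq1+\frac{q\epsilon}{2}\abs{\log h}^{-6}$.
These inequalities are incompatible for small $h$. The last assertion of the
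theorem follows from Theorem~\ref{thm:main}.
\end{proof}

\end{document}
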